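\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}

\title{A short proof of the intersection formula for CM cycles on Lubin--Tate spaces}
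\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Q.~Li's formula for intersection numbers of CM cycles on
Lubin--Tate spaces. It covers all levels, Hecke correspondences, and any two separable
quadratic extensions of a non-Archimedean local field of any characteristic. On a high
level, one congruence and Nakayama's lemma identify the intersection with the kernel of
an isogeny. We descend to lower levels by a filtration that comes from splitting
$[\pi^n](T)$ into linear factors. The proof uses only Drinfeld's construction of the
tower and textbook algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
W.~Zhang's linear arithmetic fundamental lemma is a local conjecture attached to a
higher-dimensional version of the Gross--Zagier formula. It predicts that intersection
numbers of CM cycles on Lubin--Tate spaces are derivatives of orbital integrals; see
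\cite[\S1]{Li} for the background. Q.~Li \cite{Li} expressed these intersection numbers
as integrals over a general linear group, which removes the geometry from the
conjecture. The purpose of this article is to give a short proof of Li's formula in its
full generality. The three theorems stated below are Li's.

\subsection{Main results --- the basic case}
Let $F$ be a non-Archimedean local field, $\OO$ its ring of integers, $\pi$ a
uniformizer, and $k$ an algebraic closure of the residue field $\mathbb F_q$. We
normalize $|\pi|=q^{-1}$ and write $\breve\OO$ for the completed maximal unramified
extension of $\OO$. Fix $h\geq1$ and a one-dimensional formal $\OO$-module $\GG$ of
height $2h$ over $k$. Then $\OO_D=\End(\GG)$ is the maximal order of a central division
$F$-algebra $D$ of dimension $4h^2$. We write $\nrd$ for the reduced norm of $D$, and
$\Nrd$ for that of any matrix algebra over $D$.

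Let $K/F$ be a separable quadratic extension with conjugation $\sigma$ and residue
cardinality $q_K$. Put $\zeta_K(s)=(1-q_K^{-s})^{-1}$ and $\zeta_F(s)=(1-q^{-s})^{-1}$.
If $\OO_K=\OO[\mu]$, then $|\Disc_{K/F}|=|(\mu-\mu^\sigma)^2|$.

\begin{defi}[Invariant polynomial]\label{def:inv}
Let $\mathcal B$ be $D$ or $\Mat_{2h}(F)$, and let $\iota:K\to\mathcal B$ be an
$F$-embedding. Fix $K\subset\overline F$, and identify $\mathcal B\otimes_F\overline F$
with $\Mat_{2h}(\overline F)$ so that $\iota(a)=\diag(aI_h,a^\sigma I_h)$. For
$g\in\mathcal B^\times$ with $h\times h$ blocks $g_{ij}$, put
\[
 s_g=g_+\,g^{-1}g_+\,(\epsilon g\epsilon)^{-1},\qquad
 g_+=\diag(g_{11},g_{22}),\quad \epsilon=\diag(I_h,-I_h).
\]
When $g_+$ is invertible, this reads
\begin{equation}\label{eq:t}
\begin{gathered}
 s_g=\diag\big((1-t_g)^{-1},(1-t'_g)^{-1}\big),\\
 t_g=g_{12}g_{22}^{-1}g_{21}g_{11}^{-1},\qquad t'_g=g_{21}g_{11}^{-1}g_{12}g_{22}^{-1}.
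\end{gathered}
\end{equation}
By Zariski density, $s_g$ is always block diagonal, and its two blocks have a common
characteristic polynomial. This is the \emph{invariant polynomial} $P_g$. It lies in
$F[T]$; see \S\ref{ss:nonzero}.
\end{defi}

Let $\MM_0$ be the deformation space of $\GG$. An embedding $K\subset D$ defines a cycle
$Z_0$ on $\MM_0$, by deforming $\GG$ together with its $\OO_K$-action. Let
$Z_0(\gamma)$ be its translate by $\gamma\in\OO_D^\times$. We write
$\langle Z,Z'\rangle=\chi(Z\otimes^{\mathbb L}Z')$ for intersection numbers and $\Res$
for the resultant. The Haar measure of $\GL_{2h}(F)$ always gives volume $1$ to
$\GL_{2h}(\OO)$.

\begin{thm}\label{thm:basic}
Suppose that $P_\gamma$ is irreducible and $P_\gamma(0)P_\gamma(1)\neq0$. Then
$\langle Z_0,Z_0(\gamma)\rangle$ is finite, and
\[
 \langle Z_0,Z_0(\gamma)\rangle=
 \frac{\prod_{i=1}^h\zeta_K(i)^2}{\prod_{i=1}^{2h}\zeta_F(i)}\,|\Disc_{K/F}|^{-h^2}
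 \int_{\GL_{2h}(\OO)}|\Res(P_\gamma,P_x)|^{-1}\,dx,
\]
where $P_x$ is formed using any embedding $\OO_K\to\Mat_{2h}(\OO)$.
\end{thm}

\subsection{Main results --- levels, correspondences and two fields}\label{ss:general}
Let $\MM_n$ be the Lubin--Tate space of level $\pi^n$, and let $R_n$ be the kernel of
$\GL_{2h}(\OO)\to\GL_{2h}(\OO/\pi^n)$. All transition maps $\MM_{n'}\to\MM_n$ are
denoted by $p$.

Let $K\subset D$ be either $F$ or a separable quadratic extension, and put
$h_K=2h/[K:F]$. A \emph{pair for $K$} consists of $\varphi\in D^\times$ and a matrix
$M\in\Mat_{2h\times h_K}(K)$ whose rows form an $F$-basis of $K^{h_K}$. (In \cite{Li},
$M=M_\tau$ is the matrix of the dual of an isomorphism $\tau:K^{h_K}\to F^{2h}$.) Let
$\Lambda$ be the $\OO$-span of the rows. The pair is \emph{equi-height} if
\[
 |\nrd\varphi|\cdot\Vol(\Lambda)=1,\qquad\text{where }\Vol(\OO_K^{h_K})=1.
\]
We use one letter $\Phi$ for the pair and for the matrix
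$\varphi M\in\Mat_{2h\times h_K}(D)$.

An equi-height pair for $F$ is an element $(\gamma,g)\in D^\times\times\GL_{2h}(F)$ with
$|\nrd\gamma\cdot\det g|=1$. It acts on equi-height pairs by
$\gamma g\Phi=(\gamma\varphi,gM)$. For quadratic $K$, an equi-height pair defines a CM
cycle $Z_n(\Phi)$ on each $\MM_n$, recalled in \S\ref{ss:cycles}. It also defines a
matrix
\[
 \Delta(\Phi)=\varphi\cdot(M\ \ M^\sigma)\in\GL_{2h}(D),
\]
and two embeddings of $K$: into $D$ by $a\mapsto\varphi a\varphi^{-1}$, and into
$\Mat_{2h}(F)$ by $\iota(a)M=Ma$.

Fix integers $n,m\geq0$ and equi-height pairs $(\gamma,g)$ and $(\gamma_0,g_0)$ for $F$,
such that $g_0$ and $\pi^mg_0^{-1}$ have entries in $\OO$. The second pair defines a
morphism $\beta=\beta(\gamma_0,g_0):\MM_{n+m}\to\MM_n$. Together with
$p:\MM_{n+m}\to\MM_n$ it forms a Hecke correspondence, whose test function is
\[
 f=\frac{[R_n:R_{n+m}]}{\Vol(R_ng_0R_n)}\,\mathbf 1_{R_ng_0R_n}.
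\]
For two quadratic extensions $K_1,K_2$, possibly equal, put
\[
 C_0=\frac{\prod_{i=1}^h\zeta_{K_1}(i)\zeta_{K_2}(i)}{\prod_{i=1}^{2h}\zeta_F(i)},
 \qquad C_n=1\quad(n\geq1).
\]

\begin{thm}\label{thm:one}
Let $\Phi$ be an equi-height pair for a separable quadratic extension $K=K_1=K_2$, and
form invariant polynomials using the embeddings given by $\Phi$. Put
$P=P_{\gamma_0^{-1}\gamma}$. Suppose that $\Res(P,P_{x^{-1}g})\neq0$ for all
$x\in R_ng_0R_n$. Then the following intersection number is finite, and
\[
 \langle Z_n(\Phi),p_*\beta^*Z_n(\gamma g\Phi)\rangle
 =C_n|\Disc_{K/F}|^{-h^2}\int_{\GL_{2h}(F)}f(x)\,|\Res(P,P_{x^{-1}g})|^{-1}\,dx.
\]
The hypothesis holds whenever $P$ is irreducible and $P(0)P(1)\neq0$.
\end{thm}

\begin{thm}\label{thm:two}
Let $\Phi_1,\Phi_2$ be equi-height pairs for separable quadratic extensions $K_1,K_2$.
Suppose that
\[
 \mathbf R(x)=\Nrd\big((0\ \ I_h)\,\Delta(\Phi_1)^{-1}\,
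 \gamma_0^{-1}\gamma\,x^{-1}g\,\Phi_2\big)
\]
is non-zero for all $x\in R_ng_0R_n$. Then the following intersection number is finite,
and
\[
 \langle Z_n(\Phi_1),p_*\beta^*Z_n(\gamma g\Phi_2)\rangle
 =C_n|\Disc_{K_1/F}|^{-h^2}\int_{\GL_{2h}(F)}f(x)\,|\mathbf R(x)|^{-1}\,dx.
\]
\end{thm}

Our three theorems are Theorems 1.2, 1.4 and 1.5 of \cite{Li}. Theorem 1.3 of \cite{Li}
is the case $n\geq1$, $m=0$, $\gamma_0=g_0=1$ of Theorem \ref{thm:one}.

\subsection{Outline of contents}
We first recall the earlier work. Weinstein \cite{We} and Scholze--Weinstein \cite{SW}
described the infinite level of the tower in terms of a power of the formal module.
Guided by this, Li computed intersection numbers on $\GG^{2h}$, compared them with those
on $\MM_n$ for large $n$, and averaged to reach lower levels. Howard and Li \cite{HL}
extended the description by invariant polynomials to two different fields. Mihatsch
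\cite{Mi} reproved the formula for unramified $K$ by means of a theory of $\delta$-forms
on Berkovich spaces.

We keep Li's plan of passing to a high level and averaging. Our contribution is to carry
out each part of it by a more elementary argument. No result of \cite{Li,HL,Mi} is
assumed. In \S\ref{s:cycles} we recall Li's definitions and prove the formal properties
that we need.

In \S\ref{s:high} we show that on a high level the intersection is, as a scheme, the
kernel of the isogeny $\pi^m(\Phi_1\ {-\Phi_2})$ of $\GG^{2h}$. The reason is that the
isogeny defining a CM cycle already exists on a fixed level, so it is constant modulo a
large power of the maximal ideal on a high level. This replaces the Cartesian diagrams of
thickenings, the cycles on $\GG^{2h}$, their comparison with the cycles on $\MM_n$, and
their Iwasawa decomposition in \cite[\S\S3--5]{Li}.

In \S\ref{s:linear} we obtain the resultant from one Schur complement, and its
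non-vanishing from a dimension count.

In \S\ref{s:proof} we descend. At this step \cite[\S6]{Li} uses the \'etaleness of the
generic fiber, and removes the error in the special fiber by Roberts' vanishing theorem
for intersection multiplicities \cite{Ro}. We show instead that $p^*p_*E$ has a
filtration whose graded pieces are exactly the translates of $E$. There is no error term,
and neither of those two inputs is needed.

\section{CM cycles on the Lubin--Tate tower}\label{s:cycles}

In this section $K\subset D$ is either $F$ or a separable quadratic extension. Allowing
$K=F$ lets us treat CM cycles and Hecke correspondences together.

\subsection{The tower}
We view $\GG$ as a formal $\OO_K$-module of height $h_K$, with $\OO_K\to k$ given by the
action on the Lie algebra. Let $\NN_n=\Spf B_n$ be its deformation space with Drinfeld
level $\pi^n$ structure. Choose a coordinate on the universal deformation $Y$ over $B_0$
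in which $Y$ reduces to $\GG$. The universal level structure is a column
$\yy_n\in Y(B_n)^{h_K}$, with $\yy_0=0$ and $[\pi]\yy_{n+1}=\yy_n$. Matrices over $\OO_K$
act on such columns through the module structure of $Y$. By the definition of a level
structure,
\begin{equation}\label{eq:split}
 [\pi^n]_Y(T)=(\text{unit})\cdot\prod_{v\in(\OO_K/\pi^n)^{h_K}}(T-v\yy_n)
 \qquad\text{in }B_n[[T]],
\end{equation}
where $v$ runs over row vectors. For $K=F$ we write $\MM_n,A_n,X,\xx_n$ in place of
$\NN_n,B_n,Y,\yy_n$.

We use the following results of Drinfeld \cite[Propositions 4.2--4.4]{Dr}. Part (2) is
the construction in the proof of Proposition 4.3 there; it is also written out in
\cite[\S2.1]{St}.

\begin{thm}[Drinfeld]\label{thm:Dr}\leavevmode
\begin{enumerate}
\item $B_n$ is a complete regular local $\breve\OO$-algebra of dimension $h_K$ with
residue field $k$, in which $\pi\neq0$. For $n\geq1$ the entries of $\yy_n$ generate its
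maximal ideal $\nn_n$. Each $B_{n+1}$ is finite free over $B_n$, and $B_n$ has rank
$d_K(n)=\#\GL_{h_K}(\OO_K/\pi^n)$ over $B_0$.
\item $A_{n+1}$ is obtained from $A_n$ by finitely many extensions of the form
$L\subset L[[T]]/(Q)$. If $n=0$, each $Q$ divides $[\pi]_X(T)$. If $n\geq1$, each $Q$ is
$[\pi]_X(T)-a$ for an entry $a$ of $\xx_n$.
\item Let $\alpha$ be a level $\pi^N$ structure on a deformation of the formal
$\OO$-module $\GG$, and let $V\subset(\OO/\pi^N)^{2h}$ be a submodule. Then
$\prod_{v\in V}(T-\alpha(v))$ defines a subgroup scheme, and the quotient by it is a
formal $\OO$-module. Every injection $(\OO/\pi^n)^{2h}\to(\OO/\pi^N)^{2h}/V$ of
$\OO$-modules induces a level $\pi^n$ structure on this quotient.
\end{enumerate}
\end{thm}

The derivative of $[\pi^n]_Y$ at $0$ is $\pi^n\neq0$. Hence the homomorphism
$v\mapsto v\yy_n$ is injective, and the roots in \eqref{eq:split} are distinct.

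\subsection{Maps between towers}
Let $\Phi=(\varphi,M)$ be an equi-height pair for $K$. We call $m\geq0$
\emph{admissible} for $\Phi$ if $\pi^m\OO_K^{h_K}\subset\Lambda\subset\OO_K^{h_K}$. In
this case the subgroup $\Lambda\yy_m\subset Y(B_m)$ has order
\[
 q^{2hm}\Vol(\Lambda)=|\nrd(\pi^m\varphi)|^{-1}=\deg(\pi^m\varphi).
\]
Let $\psi$ be the quotient map of $Y$ by this subgroup. Since the degrees agree, we can
identify the special fiber of the quotient with $\GG$ so that $\psi$ reduces to
$\pi^m\varphi$. By Theorem \ref{thm:Dr}(3), the column $\psi(M\yy_{n+m})$ is a level
$\pi^n$ structure on the quotient. These data define morphisms over $\breve\OO$
\[
 \eta=\eta(\Phi):\NN_{n+m}\longrightarrow\MM_n\qquad(n\geq0),
\]
which are the maps $\eta_n^{n+m}(\varphi,\tau)$ of \cite{Li}. By construction, the
homomorphism of formal $\OO$-modules $\psi:Y\to\eta^*X$ is defined over $B_m$ and
satisfies
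\begin{equation}\label{eq:eta}
 \psi\text{ lifts }\pi^m\varphi,\qquad \eta^*\xx_n=\psi(M\yy_{n+m}).
\end{equation}
For $K=F$ we write $\beta(\gamma,g)$ instead of $\eta$. Thus $p=\beta(1,1)$, with
$\psi=[\pi^m]$. For $u\in R_0$ and $m=0$, the map $\beta(1,u)$ is the automorphism
$\xx_n\mapsto u\xx_n$ of $\MM_n$, which we denote by $u$.

\begin{prop}\label{prop:maps}
Let $m$ be admissible for $\Phi$.
\begin{enumerate}
\item If $m'$ is admissible for $(\gamma,g)$, then
$\beta(\gamma,g)\circ\eta(\Phi)=\eta(\gamma g\Phi)$ as maps $\NN_{n+m'+m}\to\MM_n$.
\item Replacing $(\varphi,M,m)$ by $(\varphi,M,m+1)$, or by $(\pi^{-1}\varphi,\pi M,m+1)$,
composes $\eta$ with the transition map $\NN_{n+m+1}\to\NN_{n+m}$.
\item The map $\eta$ is finite. If $K=F$, it is also flat.
\end{enumerate}
\end{prop}

\begin{proof}
We first note that the existence of a homomorphism $\psi$ over $B_{n+m}$ satisfying
\eqref{eq:eta} characterizes $\eta$. Indeed, $[\pi^n]\xx_n=0$ forces $\psi$ to kill
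$\Lambda\yy_m$. These are $\deg\psi$ distinct roots in a domain, so $\psi$ is the
quotient map by Weierstrass preparation. Then \eqref{eq:eta} prescribes the
identification of the special fiber and the level structure. The three assertions in (1)
and (2) follow, because the composite maps satisfy \eqref{eq:eta} with the homomorphisms
$(\eta^*\psi_\beta)\circ\psi$, $\psi\circ[\pi]$ and $\psi$ respectively. Here
$\psi_\beta$ belongs to $\beta(\gamma,g)$.

For finiteness we may assume $m\geq1$ by (2). Let $S$ be a domain which is a quotient of
$B_{n+m}/\mm_{A_n}B_{n+m}$. Over $S$ we have $\psi\circ[\pi]_Y=[\pi]_\GG\circ\psi$ and
$\psi\neq0$. Comparing orders of vanishing at $T=0$, we see that $[\pi]_Y$ vanishes to
order $q^{2h}$, so it is a unit times $T^{q^{2h}}$. Hence $Y(S)$ has no $\pi$-torsion,
$\yy_{n+m}=0$ in $S$, and $S=k$. So $B_{n+m}/\mm_{A_n}B_{n+m}$ is Artinian, and $\eta$ is
finite by completeness. Finally, a finite local map between regular local rings of equal
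dimension is flat \cite[Theorem 23.1]{Ma}.
\end{proof}

\subsection{CM cycles and intersection numbers}\label{ss:cycles}
By a cycle on $\MM_n$ we mean a positive rational multiple of the class $[E]$ of a finite
$A_n$-module, with the convention $[E^{\oplus r}]=r[E]$. We say that
$\langle E,E'\rangle$ is \emph{finite} if $E\otimes_{A_n}E'$ has finite length. In that
case
\[
 \langle E,E'\rangle=\sum_i(-1)^i\length\Tor_i^{A_n}(E,E'),
\]
and we extend this to cycles by homogeneity. We use two formal properties.

\emph{Additivity.} If $E$ has a finite filtration with graded pieces $E_j$, and each
$\langle E_j,E'\rangle$ is finite, then $\langle E,E'\rangle$ is finite and equals their
sum. This follows from the long exact sequence of $\Tor$.

\emph{Projection formula.} If $b:\MM_{n'}\to\MM_n$ is finite flat, then
$\langle b^*E,E'\rangle=\langle E,b_*E'\rangle$, and one side is finite if the other is.
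Indeed, the $\Tor$ groups on the two sides are the same.

Now let $K$ be quadratic. An equi-height pair $(\varphi,M)$ has an admissible $m$ after
it is replaced by $(\pi^{-a}\varphi,\pi^aM)$ with $a$ large. This changes neither the
matrices $\Phi$, $\Delta(\Phi)$ nor the embeddings of $K$, and we do it without comment.

\begin{defi}
The CM cycle of $\Phi$ on $\MM_n$ is $Z_n(\Phi)=d_K(n)\,z_n(\Phi)$, where
\[
 z_n(\Phi)=\frac1{d_K(n+m)}\,\big[\eta(\Phi)_*\OO_{\NN_{n+m}}\big].
\]
\end{defi}

This is independent of $a$ and $m$ by Proposition \ref{prop:maps}(2) and Theorem
\ref{thm:Dr}(1). The normalization $Z_n$ is that of \cite{Li}. We compute with $z_n$,
because Proposition \ref{prop:maps}(1) gives simply
\begin{equation}\label{eq:push}
 \beta(\gamma,g)_*\,z_{n+m'}(\Phi)=z_n(\gamma g\Phi).
\end{equation}
For $n\geq1$ we have $d_K(n)=q^{2h^2n}\prod_{i=1}^h\zeta_K(i)^{-1}$ and
$\Vol(R_n)=q^{-4h^2n}\prod_{i=1}^{2h}\zeta_F(i)$, while $d_K(0)=\Vol(R_0)=1$. Therefore
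\begin{equation}\label{eq:const}
 C_0\Vol(R_n)\,d_{K_1}(n)\,d_{K_2}(n)=C_n\qquad(n\geq0).
\end{equation}

\section{Intersection numbers on high levels}\label{s:high}

For two matrices $\Phi_1,\Phi_2\in\Mat_{2h\times h}(D)$, put
\[
 \delta(\Phi_1,\Phi_2)=|\Nrd(\Phi_1\ \ \Phi_2)|^{-1}\in(0,\infty].
\]
This section shows that $\delta$ is the intersection number on all sufficiently high
levels.

\begin{thm}\label{thm:high}
Let $\Phi_1,\Phi_2$ be equi-height pairs for quadratic $K_1,K_2$, and let $m\geq1$ be
admissible for both. Put $\ell=q^{4h^2m}\delta(\Phi_1,\Phi_2)$. If $2^n>\ell$, then
$\langle z_n(\Phi_1),z_n(\Phi_2)\rangle$ is finite and equals
$C_0\Vol(R_n)\,\delta(\Phi_1,\Phi_2)$.
\end{thm}

\begin{proof}
Write $A=A_n$, and let $B$ and $B'$ be the rings $B_{n+m}$ for $K_1$ and $K_2$, with
level structures $\yy$ and $\yy'$. They are finite $A$-algebras through $\eta(\Phi_1)$
and $\eta(\Phi_2)$, and $S=B\otimes_AB'$ is a Noetherian local ring.

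\smallskip\noindent\textbf{Step 1: The kernel of an isogeny.}
The matrix $\Theta=\pi^m(\Phi_1\ {-\Phi_2})$ has entries in $\OO_D$, so it is an
endomorphism of $\GG^h\times\GG^h=\Spf k[[\mathbf t,\mathbf t']]$. Its kernel has
coordinate ring
\[
 S_\Theta=k[[\mathbf t,\mathbf t']]\big/
 \big((\pi^m\Phi_1)(\mathbf t)-(\pi^m\Phi_2)(\mathbf t')\big).
\]
This ring has length $|\Nrd\Theta|^{-1}=\ell$. Indeed, elementary divisors over $\OO_D$
reduce this to a diagonal matrix, and a uniformizer of $\OO_D$ has degree $q$ and reduced
norm of absolute value $q^{-1}$.

\smallskip\noindent\textbf{Step 2: The isomorphism $S\cong S_\Theta$.}
Since $[\pi]_Y(T)\equiv\pi T\bmod T^2$ and $\yy_j=[\pi]\yy_{j+1}$, we have
$\nn_j\subset\nn_{j+1}^2$ for $j\geq1$. Putting $r=2^n$, we get
\[
 \nn_m\subset\nn_{n+m}^{\,r}.
\]
So the map from $B_m$ to $\overline B=B/\nn_{n+m}^r$ factors through $k$. This has two
consequences. First, $\overline B$ is a $k$-algebra, so regularity gives
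$\overline B=k[[\mathbf t]]/(\mathbf t)^r$ with $\mathbf t=\yy$. Second, $Y$ and $\psi$
are defined over $B_m$, so over $\overline B$ they become $\GG$ and $\pi^m\varphi_1$.
Thus \eqref{eq:eta} becomes
\[
 \eta(\Phi_1)^*\xx_n=(\pi^m\Phi_1)(\mathbf t)\qquad\text{in }\overline B.
\]
The same holds for $B'$. As $n\geq1$, the entries of $\xx_n$ generate $A$ topologically
over $\breve\OO$. Hence $\overline B\otimes_A\overline{B'}$ is obtained from
$\overline B\otimes_k\overline{B'}$ by equating the two images of $\xx_n$, and we find
\[
 S/\mm_S^r\cong S_\Theta/\mm_{S_\Theta}^r.
\]
Since $S_\Theta$ has length $\ell\leq r-1$, we have $\mm_{S_\Theta}^{r-1}=0$. So
$\mm_S^{r-1}=\mm_S^r$, and this ideal is zero by Nakayama's lemma. Therefore
$S\cong S_\Theta$.

\smallskip\noindent\textbf{Step 3: The higher $\Tor$ groups vanish.}
This is the usual Koszul argument. Sending $T_1,\dots,T_h$ to the entries of $\yy$ gives
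a surjection $A[[T_1,\dots,T_h]]\to B$ of regular local rings of dimensions $3h$ and $h$.
Its kernel is generated by a regular sequence $\xi$ of length $2h$, whose Koszul complex
is an $A$-flat resolution of $B$. Tensoring with $B'$ gives the Koszul complex of $\xi$
on $B'[[T_1,\dots,T_h]]$. This ring is regular of dimension $2h$, and its quotient by
$\xi$ is the Artinian ring $S$. So $\xi$ is a regular sequence there too
\cite[Theorem 17.4]{Ma}, and $\Tor_i^A(B,B')=0$ for $i>0$.

\smallskip
We conclude that
\[
 \langle z_n(\Phi_1),z_n(\Phi_2)\rangle=\frac{\ell}{d_{K_1}(n+m)\,d_{K_2}(n+m)}
 =\frac{\delta(\Phi_1,\Phi_2)}{d_{K_1}(n)\,d_{K_2}(n)},
\]
and \eqref{eq:const} finishes the proof.
\end{proof}

\section{Computation of the reduced norm}\label{s:linear}

This section is linear algebra. We identify $\delta$ with the integrands of the main
theorems, and give a criterion for it to be finite. Throughout, $\Phi=(\varphi,M)$ is an
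equi-height pair for a quadratic $K$, with $\OO_K=\OO[\mu]$ and $\Delta=\Delta(\Phi)$.

\subsection{The discriminant}

\begin{lem}\label{lem:disc}
For every $\Psi\in\Mat_{2h\times h}(D)$,
\[
 \delta(\Phi,\Psi)=|\Disc_{K/F}|^{-h^2}\,
 \big|\Nrd\big((0\ \ I_h)\Delta^{-1}\Psi\big)\big|^{-1}.
\]
\end{lem}

\begin{proof}
The rows of $\binom{I_h}{\mu I_h}$ form an $\OO$-basis of $\OO_K^h$. So
$M=g_1\binom{I_h}{\mu I_h}$ with $g_1\in\GL_{2h}(F)$ and $|\det g_1|=\Vol(\Lambda)$. Then
\[
 \Delta=\varphi g_1\begin{pmatrix}I_h&I_h\\ \mu I_h&\mu^\sigma I_h\end{pmatrix},
 \qquad
 |\Nrd\Delta|=|\nrd\varphi\cdot\det g_1|^{2h}\,|\nrd(\mu-\mu^\sigma)|^h
 =|\Disc_{K/F}|^{h^2}.
\]
The matrix $\Delta^{-1}(\Phi\ \ \Psi)$ is block upper triangular, with diagonal blocks
$I_h$ and $(0\ \ I_h)\Delta^{-1}\Psi$. Taking reduced norms gives the lemma.
\end{proof}

\subsection{The resultant formula}

\begin{prop}\label{prop:res}
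For all $\gamma\in D^\times$ and $g\in\GL_{2h}(F)$,
\[
 \Nrd\big((0\ \ I_h)\Delta^{-1}\gamma g\Phi\big)
 =\pm(\nrd\gamma\cdot\det g)^h\Res(P_\gamma,P_g).
\]
\end{prop}

\begin{proof}
Put $N=(M\ \ M^\sigma)\in\GL_{2h}(K)$ and $U=(0\ \ I_h)N^{-1}$. Then
$U^\sigma=(I_h\ \ 0)N^{-1}$, and the matrix on the left is
$W=U\cdot\varphi^{-1}\gamma\varphi\cdot gM$. Split $D$ over $\overline F$ so that
$a\in K$ becomes $\diag(aI_h,a^\sigma I_h)$. The blocks $\gamma_{ij}$ and $g_{ij}$ of
Definition \ref{def:inv} are then those of $\varphi^{-1}\gamma\varphi$ and of $N^{-1}gN$.

Group the indices according to the two eigenspaces of $K$. Then $U$ becomes
$\diag(U\otimes I_h,U^\sigma\otimes I_h)$, and similarly for $gM$. So $W$ becomes
\[
 \begin{pmatrix}
 UgM\otimes\gamma_{11}&UgM^\sigma\otimes\gamma_{12}\\
 U^\sigma gM\otimes\gamma_{21}&U^\sigma gM^\sigma\otimes\gamma_{22}
 \end{pmatrix}
 =\begin{pmatrix}
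 g_{21}\otimes\gamma_{11}&g_{22}\otimes\gamma_{12}\\
 g_{11}\otimes\gamma_{21}&g_{12}\otimes\gamma_{22}
 \end{pmatrix}.
\]
The claim is now an identity of regular functions on $\GL_{2h}\times\GL_{2h}$ over
$\overline F$, with a sign depending only on $h$. We may therefore assume that all blocks
are invertible. The Schur complement of the upper right block gives, in the notation
\eqref{eq:t},
\begin{align*}
 \Nrd W&=\pm\det(g_{22}\otimes\gamma_{12})\,
 \det\big(g_{11}\otimes\gamma_{21}
 -g_{12}g_{22}^{-1}g_{21}\otimes\gamma_{22}\gamma_{12}^{-1}\gamma_{11}\big)\\
 &=\pm(\det g_+\det\gamma_+)^h\,\det(1\otimes t'_\gamma-t_g\otimes1)\\
 &=\pm(\det g_+\det\gamma_+)^h\prod_{i,j}(\nu_i-\lambda_j),
\end{align*}
where $\nu_i$ and $\lambda_j$ are the eigenvalues of $t'_\gamma$ and $t_g$. On the other
hand, \eqref{eq:t} gives
\[
 \Res(P_\gamma,P_g)=\prod_{i,j}\Big(\frac1{1-\nu_i}-\frac1{1-\lambda_j}\Big)
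 =\prod_{i,j}\frac{\nu_i-\lambda_j}{(1-\nu_i)(1-\lambda_j)}.
\]
Since $\det g=\det g_+\prod_j(1-\lambda_j)$ and
$\nrd\gamma=\det\gamma_+\prod_i(1-\nu_i)$, the two sides agree.
\end{proof}

\subsection{Non-vanishing}\label{ss:nonzero}
We use an expression for $s_\gamma$ that appears in \cite[\S2.2]{HL}. Let
$\iota(a)=\varphi a\varphi^{-1}$. In the coordinates of Definition \ref{def:inv}, put
$e=\diag(I_h,0)$ and $e'=\gamma e\gamma^{-1}$. Then
$(e+e'-1)\gamma=\gamma e-(1-e)\gamma=\epsilon\gamma_+$. As $\epsilon$ commutes with
$\gamma_+$ and with $s_\gamma$, we get
\begin{equation}\label{eq:s}
 s_\gamma=(e+e'-1)^2
 =\frac{\big(\gamma\iota(\mu)\gamma^{-1}-\iota(\mu^\sigma)\big)^2}{(\mu-\mu^\sigma)^2}.
\end{equation}
In particular $s_\gamma\in D$. The idempotent $e$ is defined over $K$, and $\sigma$
exchanges it with $1-e$. So $\sigma$ exchanges the characteristic polynomials of the two
blocks of $s_\gamma$, which shows that $P_\gamma\in F[T]$. The same argument applies to
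$P_g$.

\begin{prop}\label{prop:nonzero}
If $P_\gamma$ is irreducible and $P_\gamma(0)P_\gamma(1)\neq0$, then
$\Res(P_\gamma,P_g)\neq0$ for every $g\in\GL_{2h}(F)$.
\end{prop}

\begin{proof}
Let $H\subset D$ be the division subalgebra generated by $\iota(K)$ and
$\gamma\iota(K)\gamma^{-1}$. By \eqref{eq:s}, the element $s_\gamma$ lies in $H$ and
commutes with $e$ and $e'$, so it is central in $H$. It is a root of $P_\gamma$, so the
center of $H$ has degree at least $h$. If $H$ were commutative, then $e$ and $e'$ would
commute, and every eigenvalue of $s_\gamma$ would be $0$ or $1$. This is excluded, so
$\dim_FH\geq4h$.

Suppose that the resultant vanishes. By Lemma \ref{lem:disc} and Proposition
\ref{prop:res}, the matrix $(\Phi\ \ \gamma g\Phi)$ is singular. So
$\varphi Mw=\gamma\varphi\,gMw'$ for columns $w,w'\in D^h$, not both zero. Let
$V\subset D$ be the $F$-span of the $2h$ entries of this common column. The rows of $M$
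span $K^h$ over $F$, and so do those of $gM$. Hence
\[
 V=\varphi\cdot\sum_iKw_i=\gamma\varphi\cdot\sum_iKw'_i.
\]
So $V$ is non-zero and stable under left multiplication by both $\iota(K)$ and
$\gamma\iota(K)\gamma^{-1}$. Therefore $\dim_FH\leq\dim_FV\leq2h$, a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

We now pass from high levels to an arbitrary level, and then insert the correspondence.

\subsection{The intersection formula on every level}

\begin{thm}\label{thm:low}
Let $\Phi_1,\Phi_2$ be equi-height pairs for quadratic $K_1,K_2$, and let $n\geq0$. If
$\delta(u\Phi_1,\Phi_2)<\infty$ for all $u\in R_n$, then
$\langle z_n(\Phi_1),z_n(\Phi_2)\rangle$ is finite, and
\[
 \langle z_n(\Phi_1),z_n(\Phi_2)\rangle=C_0\int_{R_n}\delta(u\Phi_1,\Phi_2)\,du.
\]
\end{thm}

The proof rests on the next lemma. It is an analogue, for Drinfeld's tower, of the
filtrations by graphs that occur for reflection groups \cite{So}.

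\begin{lem}\label{lem:filt}
Let $p:\MM_{n'}\to\MM_n$ with $n'\geq n\geq0$, and let $E$ be an $A_{n'}$-module. Then
$p^*p_*E$ has a filtration whose graded pieces are the modules $u_*E$, one for each
$u\in R_n/R_{n'}$.
\end{lem}

\begin{proof}
Each power series $Q$ used in Theorem \ref{thm:Dr}(2) between the levels $n$ and $n'$
divides $[\pi^{n'}]_X(T)$. Indeed, $[\pi](T)-a$ divides
$[\pi^{n'}](T)-[\pi^{n'-1}](a)$, and the last term vanishes when $a$ is $0$ or an entry
of $\xx_j$ with $j<n'$. By Weierstrass preparation we obtain a chain
\[
 A_n=L_0\subset L_1\subset\dots\subset L_c=A_{n'},\qquad L_{j+1}=L_j[T]/(Q_j),
\]
in which $Q_j$ is a distinguished polynomial dividing $[\pi^{n'}]_X(T)$ in $L_j[[T]]$.

For an $A_n$-algebra map $\rho:L_j\to A_{n'}$, let $E_\rho$ be $E$ viewed as an
$L_j$-module through $\rho$. We claim that $L_j\otimes_{A_n}E$ has a filtration with one
graded piece $E_\rho$ for each $\rho$. This is clear for $j=0$. Since $L_{j+1}$ is free
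over $L_j$, for the inductive step it is enough to filter
\[
 L_{j+1}\otimes_{L_j}E_\rho=E[T]/\rho(Q_j)E[T].
\]
The map $\rho$ is finite, hence local. By \eqref{eq:split} and Weierstrass division,
$\rho(Q_j)$ divides a product of distinct linear factors over the domain $A_{n'}$. Hence
$\rho(Q_j)=(T-a_1)\cdots(T-a_d)$ with distinct $a_i\in A_{n'}$, and the extensions of
$\rho$ to $L_{j+1}$ are exactly the maps $\rho_i:T\mapsto a_i$. Monic polynomials act
injectively on $E[T]$. So the submodules $(T-a_1)\cdots(T-a_i)E[T]$ give a filtration
with graded pieces $E[T]/(T-a_i)E[T]=E_{\rho_i}$. This proves the claim.

Now take $j=c$. An $A_n$-endomorphism of $A_{n'}$ is the same as a level $\pi^{n'}$
structure on $X$ over $A_{n'}$ that lifts $\xx_n$. Since the roots in \eqref{eq:split}
are distinct, these are the bases $u\xx_{n'}$ with $u\in R_n/R_{n'}$. The corresponding
module $E_\rho$ is $u_*E$.
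\end{proof}

By \eqref{eq:push} we have $z_n(\Phi)=p_*z_{n'}(\Phi)$ and
$u_*z_{n'}(\Phi)=z_{n'}(u\Phi)$. So the projection formula, Lemma \ref{lem:filt} and
additivity give, for every cycle $Z$ on $\MM_{n'}$,
\begin{equation}\label{eq:sum}
 \langle z_n(\Phi),p_*Z\rangle=\langle p^*p_*z_{n'}(\Phi),Z\rangle
 =\sum_{u\in R_n/R_{n'}}\langle z_{n'}(u\Phi),Z\rangle.
\end{equation}
The left side is finite if every term on the right is finite.

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $m\geq1$ be admissible for $\Phi_1$ and $\Phi_2$. It is also admissible for each
$u\Phi_1$, since $u$ does not change the lattice $\Lambda$. The function
$u\mapsto\Nrd(u\Phi_1\ \ \Phi_2)$ is continuous and nowhere zero on the compact group
$R_n$. So for large $n'$, the function $\delta(u\Phi_1,\Phi_2)$ is constant on cosets of
$R_{n'}$ and smaller than $2^{n'}q^{-4h^2m}$. Apply \eqref{eq:sum} with
$Z=z_{n'}(\Phi_2)$, and apply Theorem \ref{thm:high} to each term. This gives finiteness
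and
\[
 \langle z_n(\Phi_1),z_n(\Phi_2)\rangle
 =\sum_{u\in R_n/R_{n'}}C_0\Vol(R_{n'})\,\delta(u\Phi_1,\Phi_2)
 =C_0\int_{R_n}\delta(u\Phi_1,\Phi_2)\,du.\qedhere
\]
\end{proof}

\subsection{Correspondences and the end of the proof}
We return to the notation of \S\ref{ss:general}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Put $\Psi=\gamma g\Phi_2$. For $x\in R_ng_0R_n$ we have
$|\Nrd(\gamma_0x)|=|\nrd\gamma_0\cdot\det x|^{2h}=1$. So Lemma \ref{lem:disc} gives
\begin{equation}\label{eq:R}
 \delta(\gamma_0x\Phi_1,\Psi)=\delta(\Phi_1,\gamma_0^{-1}x^{-1}\Psi)
 =|\Disc_{K_1/F}|^{-h^2}\,|\mathbf R(x)|^{-1}<\infty.
\end{equation}
Let $v$ run over $R_n/R_{n+m}$. We use \eqref{eq:sum}, then the projection formula for
$\beta$ together with \eqref{eq:push}, and then Theorem \ref{thm:low}:
\begin{align*}
 \langle z_n(\Phi_1),p_*\beta^*z_n(\Psi)\rangle
 &=\sum_v\langle z_{n+m}(v\Phi_1),\beta^*z_n(\Psi)\rangle\\
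 &=\sum_v\langle z_n(\gamma_0g_0v\Phi_1),z_n(\Psi)\rangle
 =C_0\sum_v\int_{R_ng_0v}\delta(\gamma_0x\Phi_1,\Psi)\,dx.
\end{align*}
Read from right to left, this also proves that all these intersection numbers are finite.

Since $g_0$ and $\pi^mg_0^{-1}$ are integral, $g_0R_{n+m}g_0^{-1}\subset R_n$. So the
group $R_n/R_{n+m}$ acts on $R_n\backslash R_ng_0R_n$. The action is transitive, hence
each coset occurs equally often among the $R_ng_0v$. Comparing total integrals, we get
$\sum_v\mathbf 1_{R_ng_0v}=\Vol(R_n)f$. The last expression therefore equals
\[
 C_0\Vol(R_n)\int_{\GL_{2h}(F)}f(x)\,\delta(\gamma_0x\Phi_1,\Psi)\,dx.
\]
Multiply by $d_{K_1}(n)d_{K_2}(n)$ to pass from $z_n$ to $Z_n$. The theorem follows from
\eqref{eq:const} and \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:one} and \ref{thm:basic}]
Take $\Phi_1=\Phi_2=\Phi$ in Theorem \ref{thm:two}. For $x\in R_ng_0R_n$ the pair
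$(\gamma_0^{-1}\gamma,x^{-1}g)$ is equi-height, so Proposition \ref{prop:res} gives
$|\mathbf R(x)|=|\Res(P,P_{x^{-1}g})|$. This proves the formula of Theorem
\ref{thm:one}. Its last assertion is Proposition \ref{prop:nonzero}.

Finally, every embedding $\OO_K\to\Mat_{2h}(\OO)$ comes from a matrix $M$ with
$\Lambda=\OO_K^h$, because $\OO_K$ is a principal ideal domain. For $\Phi=(1,M)$ we have
$Z_0=Z_0(\Phi)$ and $Z_0(\gamma)=Z_0(\gamma\Phi)$. Theorem \ref{thm:basic} is then the
case $n=m=0$, $\gamma_0=g_0=g=1$ of Theorem \ref{thm:one}, after the substitution
$x\mapsto x^{-1}$.
\end{proof}

\end{document}
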